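\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Minimum sets of strictly plurisubharmonic functions without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of S. Dinew and \.Z. Dinew bounds the dimension of analytic sets in the minimum set of a plurisubharmonic function with strictly positive Monge-Amp\`ere density in terms of its H\"older exponent. We prove it by a rescaling and integration by parts, with no barrier and no comparison principle. The same argument gives its version for pluriharmonic restrictions and the Sobolev version due to Collins and Mooney. We also give a direct construction of a planar minimum set and free boundary of Hausdorff dimension greater than one.
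\end{abstract}
\maketitle

\section{Introduction}

Harvey and Wells \cite{HW73} showed that the zeros of a smooth, nonnegative, strictly plurisubharmonic function lie locally on a totally real submanifold. Such a function therefore cannot vanish along a complex curve. This fails for singular functions with a positive lower bound on the Monge-Amp\`ere measure, as is seen from B\l ocki's complex version \cite{Bl99} of the examples of Pogorelov. S. Dinew and \.Z. Dinew found how much regularity is needed to exclude analytic sets of a given dimension. The purpose of this note is to simplify the proof of their main result \cite[Theorems 2 and 32]{DD16}:

\begin{theorem}[Dinew--Dinew]\label{main}
Let $\Omega\subset\mathbb C^n$ be a domain, let $1\leq k\leq n$, and let $u\geq0$ be plurisubharmonic in $\Omega$ with $(dd^cu)^n\geq1$. Assume one of the following:
\begin{enumerate}
\item $2k\leq n$ and $u\in\mathcal C^{1,\alpha}$ for some $\alpha>1-\frac{2k}n$;
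\item $2k>n$ and $u\in\mathcal C^{0,\beta}$ for some $\beta>2-\frac{2k}n$.
\end{enumerate}
Then every analytic set contained in $u^{-1}(0)$ has dimension less than $k$.
\end{theorem}

The proof in \cite{DD16} adapts an idea of Urbas \cite{Ur88}: the function is compared on a polydisc with a barrier depending on three coupled parameters. The shortest earlier argument that we know is due to Collins and Mooney. Their growth estimate \cite[Lemma 4.1]{CM17}, which implies Theorem \ref{main}, is obtained by lowering a quadratic barrier on a thin tube until it touches $u$. In both proofs one constructs a supersolution, checks its boundary values and applies a maximum principle. Since $u$ is singular and $(dd^cu)^n$ is a pluripotential measure, the last step rests on the comparison principle of Bedford and Taylor \cite{BT76,BT82}.

We remove all three steps. Suppose that $u$ vanishes on $\{z=0\}\subset\mathbb C^{n-k}_z\times\mathbb C^k_w$. The functions
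\[
r^{-(2-2k/n)}\,u(rz,w)
\]
still have Monge-Amp\`ere measure at least $1$, yet they tend to zero uniformly as $r\to0$. Integration by parts shows that this is impossible.

Neither ingredient is new. The integration by parts is that of Chern, Levine and Nirenberg \cite{CLN69}, and we reproduce it in full. The rescaling appears in \cite[Section 4]{CM17}, where it is used after the barrier argument to exploit the invariance of a Sobolev norm. Our observation is that together they make the barrier argument unnecessary, so that the only pluripotential theory left is the definition of $(dd^cu)^n$. With a few more lines the argument also yields the final theorem of \cite{DD16} and the main complex theorem of \cite{CM17} (Theorems \ref{plurih} and \ref{sobolev} below).

For the equation with a regular positive density much more is now known: see \cite{DHH26} for the H\"older scale and \cite{WWZ26} for the Sobolev scale. Those interior estimates do not apply under the one-sided bound considered here.

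A second, independent result of \cite{DD16} (Theorem 4 there) concerns the plane, where a minimum set can be much larger than a smooth curve:

\begin{theorem}[Dinew--Dinew]\label{planar}
There are a domain $U\subset\mathbb C$ and a nonnegative $u\in\mathcal C^1(U)$ with $\Delta u\geq1$, whose zero set is compact, coincides with the free boundary of $u$, and has Hausdorff dimension greater than one.
\end{theorem}

The examples in \cite{DD16} are quadratic Julia sets, and those in \cite{DD16b} are Koch curves. In both papers $u$ is built from powers of Green functions, which are estimated through quasiconformal theory and the boundary regularity of Riemann maps. We keep the Julia sets and the idea of taking a power, and, as in \cite{DD16}, we quote the dimension of these sets. The function, however, is obtained directly from the relation $u(z^2+c)=3u(z)$ and is estimated by the chain rule.

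Theorem \ref{planar} is proved in Section 3. Theorem \ref{main} is proved in Section 4, which does not depend on Section 3.

\section{Preliminaries}

All H\"older and Lebesgue classes are local. An inequality $\mu\geq1$ for a measure $\mu$ means that $\mu$ dominates the Lebesgue measure.

\medskip
{\bf The Monge-Amp\`ere operator.} If $v$ is a locally bounded plurisubharmonic function and $T$ is a closed positive current, then $dd^cv\wedge T:=dd^c(vT)$ is again closed and positive. This defines $(dd^cv)^j$ inductively (see \cite{BT82,Kli91}). A biholomorphism $\Phi$ commutes with $dd^c$, so
\begin{equation}\label{change}
(dd^cv)^n\geq1\quad\Longrightarrow\quad\big(dd^c(v\circ\Phi)\big)^n\geq|\det\Phi'|^2 .
\end{equation}

\begin{lemma}[Chern--Levine--Nirenberg]\label{cln}
If $E$ is a compact subset of an open set $D\subset\mathbb C^n$, then every bounded plurisubharmonic function $v$ in $D$ satisfies
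\[
\int_E(dd^cv)^n\leq C(E,D)\,\sup_D|v|^n .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the Euclidean K\"ahler form. Take $0\leq\chi\in\mathcal C_0^\infty(D)$ equal to $1$ on $E$, and $C$ with $-C\omega\leq dd^c\chi\leq C\omega$. For $T=(dd^cv)^{j-1}\wedge\omega^{n-j}$ the definition gives
\[
\int_Edd^cv\wedge T\leq\int\chi\,dd^cv\wedge T=\int v\,dd^c\chi\wedge T\leq C\sup_D|v|\int_{\operatorname{supp}\chi}\omega\wedge T .
\]
Apply this for $j=n,\dots,1$, each time replacing $E$ by $\operatorname{supp}\chi$.
\end{proof}

{\bf Free boundaries and Julia sets.} These notions are needed only in Section 3. Let $u\geq0$ be a $\mathcal C^1$ subharmonic function in a planar domain, with $\Delta u\geq1$ on $\{u>0\}$. Its {\it free boundary} is $\partial\{u>0\}\cap\partial\{u=0\}$.

The {\it Julia set} $J_c$ of $f(z)=z^2+c$ consists of the points near which the iterates $f^m$ do not form a normal family. It is compact, and its dimension for small $c$ was computed by Ruelle \cite{Ru82}:

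\begin{theorem}[Ruelle]\label{ruelle}
As $c\to0$ one has $\dim_{\mathcal H}J_c=1+\frac{|c|^2}{4\log2}+o(|c|^2)$. In particular $1<\dim_{\mathcal H}J_c<2$ for all small $c\neq0$.
\end{theorem}

\section{One dimensional case}

For $c=0$ a suitable power of $\big|\log|z|\big|$ is strictly subharmonic and satisfies $u(z^2)=3u(z)$. We perturb it away from the unit circle, where it is smooth, and extend it by the functional equation, as is customary in dynamics.

\begin{proof}[Proof of Theorem \ref{planar}]
Put $t(z)=100\big|\log|z|\big|$, $U=\{t<9\}$ and $R=\{4<t<9\}$. For small $c\neq0$ the map $f(z)=z^2+c$ sends $\mathbb C\setminus U$ into $\mathbb C\setminus\overline U$, and
\begin{equation}\label{expand}
|t\circ f-2t|<\tfrac12,\qquad 3<|f'|^2<5\qquad\text{on }\overline U .
\end{equation}
A point lies in $J_c$ exactly when its orbit stays in $U$. Indeed, along such an orbit the iterates are bounded and their derivatives are not, while near any other point Montel's theorem applies. By \eqref{expand} we have $t\circ f>t+3$ on $\overline R$, so $J_c\cap\overline R=\emptyset$.

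Let $\varphi=t^p$, where $p=\log_23>1$. Then $\varphi(z^2)=3\varphi(z)$, and both $\varphi$ and $\Delta\varphi=p(p-1)t^{p-2}|\nabla t|^2$ are positive on $\overline R$. Fix a smooth function $\chi$ equal to $1$ on $\{t\leq5\}$ and to $0$ on $\{t\geq7\}$, and set
\[
\psi=(1-\chi)\,\varphi+\tfrac13\,\chi\cdot(\varphi\circ f).
\]
As $c\to0$ we have $\psi\to\varphi$ in $\mathcal C^2(\overline R)$. Hence for small $c$ we have $\psi>0$ and $\Delta\psi\geq\kappa>0$ on $\overline R$. If $z$ and $f(z)$ both lie in $R$, then $t(z)<5$ and $t(f(z))>7$ by \eqref{expand}, and so $\psi(f(z))=3\psi(z)$.

Let $z\in U\setminus J_c$. By \eqref{expand} its orbit enters $R$ before leaving $U$, and stays in $R$ until it leaves $U$ for good. Therefore
\[
u(z):=3^{-m}\psi(f^m(z)),\qquad\text{where }m\geq0\text{ and }f^m(z)\in R,
\]
does not depend on the choice of $m$. Since $R$ is open, $u$ is smooth and positive on $U\setminus J_c$. The chain rule and \eqref{expand} give
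\[
\Delta u=3^{-m}|(f^m)'|^2\,(\Delta\psi)\circ f^m\geq\kappa,\qquad u+|\nabla u|\leq C\big(\sqrt5/3\big)^m .
\]
As $z$ approaches $J_c$ we have $m\to\infty$, because $J_c$ is compact, invariant and disjoint from $\overline R$. Thus $u$, extended by zero on $J_c$, belongs to $\mathcal C^1(U)$. It is subharmonic, since the submean inequality is trivial at its zeros.

By Theorem \ref{ruelle} the set $J_c=u^{-1}(0)$ has dimension greater than one and area zero. Hence $\Delta u\geq\kappa$ in all of $U$, and $J_c$, having no interior, is the free boundary. The function $u/\kappa$ is as required.
\end{proof}

\section{Multidimensional case}

Write $\gamma=2-\frac{2k}n$, and put $\beta=1+\alpha$ in case (1) of Theorem \ref{main}. In both cases the assumption on the exponent becomes $\beta>\gamma$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ vanishes on an analytic set of dimension $d\geq k$. Near a regular point this set is a graph over $d$ of the coordinates. Freezing $d-k$ of them and reordering, we find in it a holomorphic graph $\{(g(w),w):w\in B\}\Subset\Omega$ over a ball $B\subset\mathbb C^k$. On the fixed domain $D=\{z\in\mathbb C^{n-k}:|z|<1\}\times B$ define, for small $r>0$,
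\begin{equation}\label{rescale}
\Phi_r(z,w)=(g(w)+rz,\,w),\qquad u_r=r^{-\gamma}\,u\circ\Phi_r .
\end{equation}
Since $\det\Phi_r'=r^{n-k}$, formula \eqref{change} gives
\begin{equation}\label{mass}
(dd^cu_r)^n\geq r^{-n\gamma}\,r^{2(n-k)}=1 .
\end{equation}
On the graph $u$ vanishes, and in case (1) so does $\nabla u$, because $u\geq0$. Hence $0\leq u_r\leq Mr^{\beta-\gamma}$ with $M$ independent of $r$. For a closed ball $E\subset D$, Lemma \ref{cln} now yields
\[
\operatorname{vol}(E)\leq\int_E(dd^cu_r)^n\leq CM^nr^{n(\beta-\gamma)}\longrightarrow0\qquad(r\to0),
\]
a contradiction.
\end{proof}

\begin{remark}
Unlike the barrier arguments, this proof does not need a lower bound for the density at every point. Lemma \ref{cln} applied to $u\circ\Phi_r$ reads
\[
\int_{\Phi_r(E)}(dd^cu)^n\leq C\sup_{\Phi_r(D)}|u|^n .
\]
A contradiction therefore arises as soon as, along one sequence $r\to0$, the average density of $(dd^cu)^n$ on $\Phi_r(E)$ stays away from zero and $\sup_{\Phi_r(D)}|u|=o(r^\gamma)$.
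\end{remark}

The known examples showing that the exponents cannot be lowered are fixed points of the rescaling:

\begin{example}[\cite{Bl99}, {\cite[Example 33]{DD16}}]
For $k<n$ the plurisubharmonic function $u=|z|^\gamma(1+|w|^2)$ vanishes on $\{z=0\}$ and satisfies $u_r=u$. Off $\{z=0\}$ its Monge-Amp\`ere density is a positive constant times $(1+|w|^2)^{n-k-1}$. It belongs to $\mathcal C^{1,\gamma-1}$ if $\gamma>1$ and to $\mathcal C^{0,\gamma}$ if $\gamma\leq1$.
\end{example}

The next statement is \cite[Theorem 35]{DD16}. It is proved there by averaging over a torus and using an inequality for mixed Monge-Amp\`ere measures. As Lemma \ref{cln} requires no sign condition, a second difference is enough here.

\begin{theorem}[Dinew--Dinew]\label{plurih}
Let $u$ satisfy the assumptions of Theorem \ref{main}, except possibly $u\geq0$. Then $u$ is not pluriharmonic along any analytic set of dimension at least $k$.
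\end{theorem}

\begin{proof}
Otherwise choose a graph in the regular part of such a set and define $u_r$ by \eqref{rescale}. Then $u_r(0,w)$ is pluriharmonic, so
\[
v_r(z,w)=u_r(z,w)+\big(u_r(-z,w)-2u_r(0,w)\big)
\]
is the sum of $u_r$ and a plurisubharmonic function. Expanding the product and using \eqref{mass} we get $(dd^cv_r)^n\geq(dd^cu_r)^n\geq1$. In both cases $|u(x+h)+u(x-h)-2u(x)|\leq M|h|^\beta$ locally, whence $|v_r|\leq Mr^{\beta-\gamma}\to0$. This contradicts Lemma \ref{cln}.
\end{proof}

We finish with the Sobolev counterpart of Theorem \ref{main}. Its proof in \cite{CM17} combines the barrier with a dichotomy on annuli and a summation over scales. From that proof we keep the scale invariance of the norm and the use of the submean inequality.

\begin{theorem}[Collins--Mooney]\label{sobolev}
Let $0<k<n$ and $p=\frac{n(n-k)}k$. If $u\geq0$ is plurisubharmonic, $(dd^cu)^n\geq1$ and $\Delta u\in L^p$, then every analytic set contained in $u^{-1}(0)$ has dimension less than $k$.
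\end{theorem}

\begin{proof}
Suppose not, and define $u_r$ by \eqref{rescale}. Let $\Delta_z$ be the Laplacian in the first $n-k$ variables, so that $0\leq\Delta_zu\leq\Delta u$ by plurisubharmonicity. Since $p(2-\gamma)=2(n-k)$,
\[
\int_D(\Delta_zu_r)^p=\int_{\Phi_r(D)}(\Delta_zu)^p\longrightarrow0\qquad(r\to0).
\]
Let $G\geq0$ be the Green function of the unit ball of $\mathbb C^{n-k}$ with pole at $0$. It lies in $L^{p/(p-1)}$, because $p>n-k$. The slices $u_r(\cdot,w)$ are subharmonic and vanish at $z=0$. The Riesz formula on almost every slice and H\"older's inequality give
\[
\int_Du_r\leq C\int_DG(z)\,\Delta_zu_r\leq C'\,\|\Delta_zu_r\|_{L^p(D)}\longrightarrow0 .
\]
As $u_r\geq0$, the submean inequality shows that $u_r\to0$ locally uniformly in $D$. Lemma \ref{cln}, applied in a ball $D'\Subset D$, contradicts \eqref{mass}.
\end{proof}

\end{document}
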